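\documentclass[12pt,twoside,a4paper]{article}
\title{\large{AN ASYMPTOTIC FORM OF KELLER'S CONJECTURE: ALMOST TWINS IN CUBE TILINGS OF $\er^n$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{twr}{Theorem}
\newtheorem{lem}{Lemma}

\def\er{\mathbb{R}}
\def\zet{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\maketitle
\begin{abstract}
We prove that every tiling of $\er^n$ by translates of the unit cube contains two cubes whose translation vectors coincide in $n-o(n)$ coordinates and differ by less than $2$ in each of the others. In fact, almost every cube of the tiling belongs to such a pair. In particular, the least distance between the centres of the cubes is $o(\sqrt n)$.
\end{abstract}

\section{Introduction}
\noindent
Two unit cubes in $\er^n$ are called twins if they have a complete $(n-1)$-dimensional face in common. Minkowski \cite{Min} conjectured in 1907 that every lattice cube tiling contains twins, and Haj\'os \cite{H} proved it. In 1930, Keller \cite{K} proposed that the lattice assumption is superfluous, and even that every cube tiling contains a whole column of cubes. For $n\le 6$ the existence of twins was established by Perron \cite{P}, and the existence of columns by \L ysakowska and Przes\l awski \cite{LP}. Lagarias and Shor \cite{LS1} found tilings without twins for $n\ge 10$, and Mackey \cite{Ma} for $n\ge 8$. In the remaining dimension $7$ twins always exist, as was shown with a computer by Brakensiek, Heule, Mackey and Narv\'aez \cite{B}, who relied on reductions due to Kisielewicz and \L ysakowska (see \cite{Ki}).

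These results leave open how much of Keller's assertion is true in high dimensions. One may insist on complete common faces and lower their dimension. Lagarias and Shor \cite{LS2} constructed tilings in which no such face has dimension above $n-\frac13\sqrt n$. One may also count the coordinates in which the positions of nearby cubes coincide; for twins this number is $n-1$. Such a count appears in \cite{LP}, where an $l$-column is a family of cubes whose translation vectors run bijectively through a coset of $\zet$ in one coordinate and are constant in $l$ others. It is shown there that every cube tiling in dimension at least $6$ contains a $5$-column. The best bound of this kind that we know for a pair of nearby cubes is $(n-1)/2$. It comes from the elementary first step of Perron's method, and we recall it below.

We show that in this second sense the conjecture on twins is asymptotically true. Every cube tiling of $\er^n$ contains two cubes whose translation vectors differ by less than $2$ in every coordinate and are equal in all but
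$$
O\bigl(n(\log\log n)^{-1/32}\bigr)
$$
coordinates (Theorem \ref{main}). Moreover, almost every cube has such an almost twin. Consequently, the least distance between centres is $o(\sqrt n)$. If the tiling is $2\zet^n$-periodic, as are the counterexamples in \cite{LS1,Ma}, then the two cubes can be chosen so that their closures meet in a box of dimension at least $n-2$, and the tiling contains an $(n-o(n))$-column (Theorem \ref{cor}). The number $n-2$ cannot be raised to $n-1$: there are tilings in which any two cubes with an $(n-1)$-dimensional contact differ in more than $n/8$ coordinates (Theorem \ref{sharp}). Thus an almost twin cannot in general be found by crossing a single facet, and our proof reaches it in two steps.

The proof attaches an oriented graph on the set of coordinates to each cube. Such graphs are implicit in Perron's argument, and they occur as L-graphs of unique sink orientations \cite{GGL} and as signalling relations of classical processes \cite{BW}. We sort the neighbours of each cube into clusters by an energy increment argument of the kind used by Frieze and Kannan \cite{FK}. If all the clusters were wide, a nearly narrowest one would yield a weighting of the coordinates under which several adjacent graphs are almost tournaments. A configuration of four coordinates shows that this is impossible. The rate we obtain is very slow, and we do not expect it to be optimal. We do not settle the existence of columns in dimension $7$, and we obtain no bound for complete common faces.

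\section{The existence of almost twins}
\noindent
We write $[n]=\{1,\ldots,n\}$. A set $T\subset\er^n$ \textit{determines a cube tiling} if the cubes $[0,1)^n+t$, $t\in T$, form a partition of $\er^n$. For $s,t\in\er^n$, let $H(s,t)$ be the number of indices $i$ with $s_i\ne t_i$. Logarithms are natural. The only property of cube tilings that we need is the following theorem from \cite{K}; a short proof is given in \cite{LP}.

\begin{twr}[O. H. Keller, 1930]\label{keller}
If $T$ determines a cube tiling and $s,t\in T$ are distinct, then $s_i-t_i$ is a non-zero integer for some $i\in[n]$.
\end{twr}

Let $T$ determine a cube tiling and let $u\in\er^n$. Denote by $T(u)$ the set of those $t\in T$ whose cubes meet $u+\{0,1\}^n$. Every cube contains exactly one point of $u+\zet^n$. Hence $T(u)$ has $2^n$ elements, and $T$ is the disjoint union of the sets $T(u)$, $u\in2\zet^n$. If the cube of $t\in T(u)$ contains the point $u+a(t)$, where $a(t)\in\{0,1\}^n$, then
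$$
t_i=\gamma_i(t)+a_i(t),\qquad \gamma_i(t)\in(u_i-1,u_i].
$$
We call $\gamma_i(t)$ the $i$-th \textit{class} of $t$. For $s,t\in T(u)$ we have $|s_i-t_i|<2$ for all $i$. Furthermore, $s_i-t_i$ is a non-zero integer if and only if $\gamma_i(s)=\gamma_i(t)$ and $a_i(s)\ne a_i(t)$, and in that case $|s_i-t_i|=1$. For $t\in T(u)$, put
$$
\delta(t)=\min\{H(s,t)\colon s\in T(u)\setminus\{t\},\ |s_i-t_i|=1\text{ for at most two indices }i\}.
$$
Our aim is to bound the mean value of $\delta$.

The elementary bound is obtained as follows. Let $t^i\in T(u)$ be the vector for which $a(t^i)$ differs from $a(t)$ in the $i$-th place only. Theorem \ref{keller} gives $\gamma_i(t^i)=\gamma_i(t)$. Applied to $t^i$ and $t^j$, it then gives $t^i_j=t_j$ or $t^j_i=t_i$. Therefore some $t^i$ agrees with $t$ in at least $(n-1)/2$ coordinates.

The next lemma is a finite counterpart of the theorem on natural codes in \cite{LP}.

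\begin{lem}\label{code}
For any functions $g_1,\ldots,g_n\colon\er\to\{0,1\}$ there is exactly one $t\in T(u)$ such that $a_i(t)=g_i(\gamma_i(t))$ for all $i\in[n]$.
\end{lem}

\noindent
{\bf Proof}.
By Theorem \ref{keller} there is at most one. Only finitely many values of the functions $g_i$ matter. If they are chosen independently and uniformly, then each $t\in T(u)$ satisfies the conditions with probability $2^{-n}$. So the expected number of solutions is $1$, and there is a solution for every choice. \hfill$\square$\\

Most of the work will be done in a model with two classes in each coordinate. Let $X$ be the group of all functions $x\colon[n]\times\{-1,1\}\to\zet/2\zet$, and let $e_{i,\varepsilon}\in X$ be the function which is non-zero at $(i,\varepsilon)$ only. Given a mapping $c\colon X\to\{-1,1\}^n$, we put
$$
\tau_ix=x+e_{i,c_i(x)},\qquad \sigma_ix=x+e_{i,-c_i(x)}.
$$
We call $c$ a \textit{selector} if
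$$
c(\sigma_ix)=c(x)\quad\text{for all } x\in X \text{ and } i\in[n].
$$
One should think of $x$ as the functions $g_i$ of Lemma \ref{code}, and of $c(x)$ as the classes of the cube which they select. Then $\sigma_i$ changes a value which that cube does not use, while $\tau_i$ moves us to an adjacent cube. Until the end of the proof of Theorem \ref{sel}, a selector $c$ is fixed.

We write $i\to j$ \textit{at} $x$ if $c_j(\tau_ix)\ne c_j(x)$. The indices $i$ and $j$ are \textit{joined at} $x$ if $i\to j$ or $j\to i$ at $x$.

\begin{lem}\label{arrows}
The following statements hold for every $x\in X$.
\begin{itemize}
\item[(1)] We have $c_i(\tau_ix)=c_i(x)$. Thus $\tau_i$ is an involution of $X$, and no index is joined to itself.
\item[(2)] If $i\to j$ at $x$, then $j\not\to i$ at $x$, and $c(\tau_i\tau_jx)=c(\tau_ix)$.
\item[(3)] If $i\not\to j$ at $x$, then the arrows leaving $i$ are the same at $x$ and at $\sigma_jx$.
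\item[(4)] If $j\to k$, $j\to l$ and $k\to l$ at $x$, and if $j$ and $l$ are joined at $\tau_kx$, then $k\to j$ at $\sigma_lx$.
\end{itemize}
\end{lem}

\noindent
{\bf Proof}.
(1) If $c_i(\tau_ix)\ne c_i(x)$, then $\sigma_i\tau_ix=x$. This gives $c(\tau_ix)=c(x)$, a contradiction.

(2) Let $y=x+e_{i,c_i(x)}+e_{j,c_j(x)}$. As $i\to j$, we have $y=\sigma_j\tau_ix$, so $c(y)=c(\tau_ix)$. If also $j\to i$, then likewise $c(y)=c(\tau_jx)$. This is impossible, because $c_i(\tau_ix)=c_i(x)\ne c_i(\tau_jx)$. Hence $j\not\to i$, and $y=\tau_i\tau_jx$.

(3) Here $\tau_i\sigma_jx=\sigma_j\tau_ix$. Thus $c(\tau_i\sigma_jx)=c(\tau_ix)$, while $c(\sigma_jx)=c(x)$.

(4) Let $q=\tau_kx$. By (2), $c_j(q)=c_j(x)$ and $c(\tau_jq)=c(\tau_jx)$. In particular, $c_l(\tau_jq)=-c_l(x)=c_l(q)$. So $j\not\to l$ at $q$, and therefore $l\to j$ at $q$. Since $c_l(q)=-c_l(x)$, we have $\tau_lq=\tau_k\sigma_lx$. It follows that $c_j(\tau_k\sigma_lx)\ne c_j(q)=c_j(\sigma_lx)$. \hfill$\square$\\

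Thus the arrows at $x$ form an oriented graph on $[n]$. The next lemma says that the graphs at and near $x$ cannot all be close to tournaments.

\begin{lem}\label{tour}
Let $\nu$ be a probability distribution on $[n]$. For $y\in X$, let $D(y)$ be the probability that two indices drawn independently from $\nu$ are not joined at $y$. If $k$ and $m$ are drawn independently from $\nu$, then for every $x\in X$
$$
D(x)+\E D(\tau_kx)+\E D(\sigma_mx)+\E D(\tau_k\sigma_mx)\ge8^{-4}.
$$
\end{lem}

\noindent
{\bf Proof}.
Suppose that the sum is smaller. Draw eight indices independently from $\nu$. By the union bound, the following holds for some outcome: whenever $i,j,k,m$ come from four different draws, $i$ and $j$ are joined at each of the points $x$, $\tau_kx$, $\sigma_mx$ and $\tau_k\sigma_mx$. In particular, the eight indices are distinct and span a tournament at $x$. Passing repeatedly to the out-neighbours of a vertex of largest out-degree, we find among them four indices $j,k,m,l$, each of which has arrows at $x$ to all the later ones in this list. We compute the arrow between $j$ and $k$ at the point $\sigma_m\sigma_lx=\sigma_l\sigma_mx$ in two ways.

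Lemma \ref{arrows}(4), applied to the triples $(j,k,l)$ and $(k,m,l)$, gives $k\to j$ and $m\to k$ at $\sigma_lx$. Hence $k\not\to m$ at $\sigma_lx$, and by Lemma \ref{arrows}(3) we have $k\to j$ at $\sigma_m\sigma_lx$.

Now let $y=\sigma_mx$. Lemma \ref{arrows}(4), applied to $(j,k,m)$, gives $k\to j$ at $y$. As $l\not\to m$ at $x$, Lemma \ref{arrows}(3) shows that $l\not\to j$ and $l\not\to k$ at $y$. Both pairs are joined at $y$, so $j\to l$ and $k\to l$ at $y$. Since $k$ and $l$ are joined at $\tau_jy$, Lemma \ref{arrows}(4) applies to $(k,j,l)$ at $y$, and gives $j\to k$ at $\sigma_l\sigma_mx$. This contradicts Lemma \ref{arrows}(2). \hfill$\square$\\

We equip $\er^n$ with the scalar product $\la y,z\ra=\frac1n\sum_iy_iz_i$ and the corresponding norm $\|\cdot\|$. The product $yz$ of two vectors is taken coordinatewise. For $q\in X$ and $j\in[n]$, let $N^{q,j}\in\{0,1\}^n$ be the vector whose $i$-th coordinate is $1$ exactly when $i$ and $j$ are not joined at $q$. We define two seminorms on $\er^n$:
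$$
[r]_q=|\la r,c(q)\ra|+\frac1n\sum_j|\la r,c(q)N^{q,j}\ra|,\qquad
\|r\|_q=[r]_q+\frac1n\sum_{m,\varepsilon}[r]_{q+e_{m,\varepsilon}}.
$$
Thus $\|r\|_q$ is a combination of numbers $|\la r,y\ra|$, with non-negative coefficients of sum $6$, in which each $y$ has norm at most $1$ and depends on $q$ but not on $r$. In particular, $\|r\|_q\le6\|r\|$.

\begin{lem}\label{weight}
Let $x\in X$, $w\in[0,2]^n$, $d=\frac1n\sum_iw_i$ and $r=wc(x)$. Then
$$
d^4\le2^{18}\cdot\frac1n\sum_vw_v\|r\|_{\tau_vx}.
$$
\end{lem}

\noindent
{\bf Proof}.
We may assume that $d>0$. We shall apply Lemma \ref{tour} to $\nu=w/(dn)$. For $y\in X$, put
$$
\Delta(y)=d^2D(y)=\frac1{n^2}\sum_{i,j}w_iw_jN^{y,j}_i,\qquad S(y)=\frac1n\sum_vw_v[r]_{\tau_vy}.
$$
Let $y$ be $x$ or one of the points $\sigma_mx$, so that $c(y)=c(x)$. For each $v$, the sum of $w_j/n$ over all $j$ with $v\to j$ at $y$ equals $\frac12(d-\la r,c(\tau_vy)\ra)$. Every joined pair carries exactly one arrow. Hence
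\begin{equation}\label{d1}
\Delta(y)=d^2-\frac1n\sum_vw_v\bigl(d-\la r,c(\tau_vy)\ra\bigr)=\frac1n\sum_vw_v\la r,c(\tau_vy)\ra\le S(y).
\end{equation}

Next, fix $v$ and put $q=\tau_vy$ and $w'=\frac12(w+rc(q))$. Then $w'_i=0$ if $v\to i$ at $y$, and $w'_i=w_i$ otherwise. Suppose that $i\to v$ and $j\to v$ at $y$. By Lemma \ref{arrows}(2), the vectors $c(q)$ and $c(y)$ agree in the coordinates $i$ and $j$, and we have $c(\tau_iq)=c(\tau_iy)$ and $c(\tau_jq)=c(\tau_jy)$. So $i$ and $j$ are joined at $q$ if and only if they are joined at $y$. Consequently, if $w'_iw'_j\ne0$ and $i,j$ are not joined at $q$, then one of the pairs $(i,j)$, $(v,i)$, $(v,j)$ is not joined at $y$. This gives
$$
\frac1{n^2}\sum_{i,j}w'_iw'_jN^{q,j}_i\le\Delta(y)+2d\la w,N^{y,v}\ra.
$$
The numbers $N^{q,j}_i$ are symmetric in $i$ and $j$. Since $w-2w'=-rc(q)$ and $0\le w_j+2w'_j\le6$, we get
$$
\frac1{n^2}\sum_{i,j}(w_iw_j-4w'_iw'_j)N^{q,j}_i=\frac1n\sum_j(w_j+2w'_j)\la w-2w',N^{q,j}\ra\le6[r]_q.
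$$
Therefore $\Delta(\tau_vy)\le4\Delta(y)+8d\la w,N^{y,v}\ra+6[r]_{\tau_vy}$. We multiply by $w_v/n$ and sum over $v$. By (\ref{d1}) and $d\le2$,
\begin{equation}\label{d2}
\frac1n\sum_vw_v\Delta(\tau_vy)\le12d\Delta(y)+6S(y)\le30S(y).
\end{equation}

Now we multiply the inequality of Lemma \ref{tour} by $d^4$ and use (\ref{d1}) and (\ref{d2}):
\begin{align*}
8^{-4}d^4&\le d^2S(x)+30dS(x)+\frac1n\sum_mw_m\bigl(dS(\sigma_mx)+30S(\sigma_mx)\bigr)\\
&\le64\Bigl(S(x)+\frac1n\sum_mS(\sigma_mx)\Bigr).
\end{align*}
As $\tau_v\sigma_mx=\tau_vx+e_{m,-c_m(x)}$, the expression in the last parentheses is at most $\frac1n\sum_vw_v\|r\|_{\tau_vx}$. \hfill$\square$\\

The weights to which Lemma \ref{weight} will be applied come from clustering the $n$ vectors $c(\tau_kp)$, $k\in[n]$, for each $p\in X$. Given a partition of $[n]$, let $\mu(p,k)$ be the mean of the vectors $c(\tau_{k'}p)$ over all $k'$ in the part containing $k$, and let
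$$
\rho(p,k)=c(\tau_kp)-\mu(p,k).
$$
The \textit{variance} of the partition at $p$ is $\frac1n\sum_k\|\rho(p,k)\|^2$. Let $V(M)$ be the mean, over $p\in X$, of the least variance at $p$ of a partition into at most $M$ parts. The function $V$ is non-increasing, with values in $[0,1]$.

Fix a number $\eta$ such that $1/\eta$ is a positive integer. Put $M_0=1$ and $M_{j+1}=8M_j^2/\eta$, so that $8M_j/\eta=(8/\eta)^{2^j}$. For some $j<\eta^{-2}$ we have $V(M_j)-V(M_{j+1})\le\eta^2$. With $M=M_j$ and $L=4M/\eta$, this means that
\begin{equation}\label{stable}
V(M)-V(2LM)\le\eta^2,\qquad M\le(8/\eta)^{2^{1/\eta^2}}.
\end{equation}
For each $p\in X$ we fix a partition into at most $M$ parts with the least variance at $p$. From now on $\mu$ and $\rho$ refer to these partitions, and $A(p,k)$ is the part containing $k$. Note that $\|\mu(p,k)\|\le1$ and $\|\rho(p,k)\|\le2$.

\begin{lem}\label{reg}
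Let $(p,k)$ be uniformly distributed on $X\times[n]$.
\begin{itemize}
\item[(1)] Let $y$ be a random vector with finitely many values and $\|y\|\le1$. If $y$ is independent of $k$ given $p$ and $A(p,k)$, then $\E|\la\rho(p,k),y\ra|\le\eta$.
\item[(2)] Let $Z$ be a finite set, and let $y(p,z)$, $z\in Z$, be vectors of norm at most $1$. If the numbers $\lambda(p,k,z)\in[0,L/|Z|]$ satisfy $\sum_z\lambda(p,k,z)\le1$, then
$$
\E\sum_z\lambda(p,k,z)|\la\rho(p,k),y(p,z)\ra|\le2\eta.
$$
\end{itemize}
\end{lem}

\noindent
{\bf Proof}.
Let $y^1,\ldots,y^L$ be vectors of norm at most $1$ which are functions of $p$ and $A(p,k)$. We claim that
\begin{equation}\label{max}
\E\max_{j\le L}|\la\rho(p,k),y^j\ra|\le\eta.
\end{equation}
For each $p$, subdivide every part according to the first index $j$ at which the maximum is attained and the sign of the corresponding scalar product. This gives at most $2LM$ parts; let $\mu'$ denote the new means. On each new part the maximum equals $\la\rho,y\ra$ for a single vector $y=\pm y^j$, and the mean of $\rho$ is $\mu'-\mu$. So the left side of (\ref{max}) is at most $\E\|\mu'-\mu\|$. By Pythagoras' theorem, $\E\|\mu'-\mu\|^2$ is the mean decrease of the variance. By (\ref{stable}) this is at most $\eta^2$, and (\ref{max}) follows.

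To prove (1), choose for each $p$ and each part $A$ a value of $y$ for which the mean of $|\la\rho(p,k),y\ra|$ over $k\in A$ is largest. Then apply (\ref{max}) with all $y^j$ equal to this value.

To prove (2), fix $(p,k)$. Write $g(z)=|\la\rho(p,k),y(p,z)\ra|$, $\lambda(z)=\lambda(p,k,z)$ and $\alpha=\sum_z\lambda(z)$. Draw $z_1,\ldots,z_L$ independently and uniformly from $Z$, and mark each $z_j$ independently with probability $|Z|\lambda(z_j)/L$. Some element is marked with probability $1-(1-\alpha/L)^L\ge\alpha/2$. Given this event, the first marked element has distribution $\lambda/\alpha$. Hence
$$
\sum_z\lambda(z)g(z)\le2\,\E\max_{j\le L}g(z_j).
$$
It remains to average over $(p,k)$ and to apply (\ref{max}) for each fixed sequence $z_1,\ldots,z_L$. \hfill$\square$\\

We now look at the clusters from the point of view of their members. For $x\in X$ and $k\in[n]$, put
$$
\mu^k=\mu(\tau_kx,k),\qquad r^k=c(x)-\mu^k=\rho(\tau_kx,k),\qquad w^k=c(x)r^k,\qquad d_k=\la r^k,c(x)\ra.
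$$
The dependence on $x$ is suppressed in this notation. If $k'$ is uniform in $A(\tau_kx,k)$, then the vector $b=c(\tau_{k'}\tau_kx)$ has mean $\mu^k$. Therefore, for fixed $x$ and $k$,
\begin{equation}\label{wd}
w^k_v=2\,\mathbb P\bigl(b_v\ne c_v(x)\bigr)\in[0,2],\qquad d_k=\frac1n\sum_vw^k_v=\frac2n\,\E H(b,c(x)).
\end{equation}
Since $\tau_k$ is an involution, the pair $(\tau_kx,k)$ is uniform on $X\times[n]$ whenever $(x,k)$ is. So Lemma \ref{reg}(1) gives
\begin{equation}\label{small}
\E|\la r^k,\mu^k\ra|\le\eta,\qquad\E\|r^k\|_{\tau_kx}\le6\eta
\end{equation}
for uniform $(x,k)$. The following lemma is the key step. It shows that $r^v$ is also almost orthogonal to $\mu^k$, provided that $v$ is weighted by $w^k$.

\begin{lem}\label{key}
If $x\in X$ and $k,v\in[n]$ are independent and uniform, then
$$
\E\,w^k_v|\la r^v,\mu^k\ra|\le12\eta.
$$
\end{lem}

\noindent
{\bf Proof}.
Put $p=\tau_kx$, choose $k'$ uniformly in $A(p,k)$, and let $b=c(\tau_{k'}p)$. Let $\chi$ be the indicator of the event $b_v\ne c_v(x)$. We have $\mu^k=b-\rho(p,k')$. By (\ref{wd}),
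\begin{equation}\label{split}
\E\,w^k_v|\la r^v,\mu^k\ra|\le2\,\E\chi|\la r^v,b\ra|+2\,\E|\la r^v,\rho(p,k')\ra|.
\end{equation}
The pair $(p,k')$ is uniform on $X\times[n]$. Given $p$ and the part $A(p,k')=A(p,k)$, the index $k'$ is independent of $(k,v)$. The vector $r^v$ is determined by $p$, $k$ and $v$, and has norm at most $2$. By Lemma \ref{reg}(1), the last expectation in (\ref{split}) is at most $2\eta$.

Let $Z$ be the set of all $4n^2$ ordered pairs of elements $e_{i,\varepsilon}$, and let $\bar z\in X$ denote the sum of a pair $z\in Z$. Then $\tau_{k'}p=x+\bar z$ for the random pair $z=(e_{k,c_k(x)},e_{k',c_{k'}(p)})$. Put $q=\tau_vx$. If $\chi=1$, then $c_v(x+\bar z)=-c_v(x)$, and so $\sigma_v(x+\bar z)=q+\bar z$. As $c$ is a selector, this gives $b=c(q+\bar z)$. Therefore
$$
\chi|\la r^v,b\ra|\le|\la\rho(q,v),c(q+\bar z)\ra|\le2.
$$
The event $|A(p,k)|<\eta n/M$ has probability at most $\eta$, so it contributes at most $2\eta$ to $\E\chi|\la r^v,b\ra|$. The pair $(q,v)$ is uniform and determines $x$, while $z$ determines $k$ and $k'$. Hence, given $(q,v)$, the probability that this event fails and $z$ takes a prescribed value is at most
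$$
\frac1n\cdot\frac M{\eta n}=\frac L{|Z|}.
$$
By Lemma \ref{reg}(2), the remaining outcomes also contribute at most $2\eta$. Thus the right side of (\ref{split}) is at most $8\eta+4\eta$. \hfill$\square$

\begin{twr}\label{sel}
There is an absolute constant $C_0$ with the following property. For every $n\ge16$ and every selector $c$, the mean value over $x\in X$ of
$$
\varphi(x)=\min_{k\ne k'}H\bigl(c(x),c(\tau_{k'}\tau_kx)\bigr)
$$
is at most $C_0\,n(\log\log n)^{-1/32}$.
\end{twr}

\noindent
{\bf Proof}.
We keep the above notation and put $\theta=\sqrt\eta$. For each $x$, let $I(x)$ consist of $\lceil\theta n\rceil$ indices $k$ with the smallest values of $d_k$, ties being broken arbitrarily. In this proof $x$ is uniform on $X$ and $k$ is uniform on $I(x)$. The distribution of $(x,k)$ has density at most $1/\theta$ with respect to the uniform distribution on $X\times[n]$.

Since $r^k=c(x)-\mu^k$, we have $\|r^k\|^2=d_k-\la r^k,\mu^k\ra$ and $\la r^k,r^v\ra=d_v-\la r^v,\mu^k\ra$. Hence
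$$
\|r^k-r^v\|^2=d_k-d_v+2\la r^v,\mu^k\ra-\la r^k,\mu^k\ra-\la r^v,\mu^v\ra.
$$
If $k\in I(x)$, then fewer than $\theta n$ indices $v$ satisfy $d_v<d_k$. Therefore $\frac1n\sum_vw^k_v(d_k-d_v)\le4\theta$. Using Lemma \ref{key} and (\ref{small}), we obtain
$$
\E\,\frac1n\sum_vw^k_v\|r^k-r^v\|^2\le4\theta+\frac{24\eta+2\eta+2\eta}{\theta}=32\theta.
$$
As $d_k\le2$, the Cauchy--Schwarz inequality gives
$$
\E\,\frac1n\sum_vw^k_v\|r^k-r^v\|\le8\sqrt\theta=8\eta^{1/4}.
$$
We apply Lemma \ref{weight} with $w=w^k$ and $r=r^k$. Since $\|r^k\|_{\tau_vx}\le6\|r^k-r^v\|+\|r^v\|_{\tau_vx}$, the last estimate and (\ref{small}) yield
$$
\E\,d_k^4\le2^{18}(48\eta^{1/4}+12\eta)\le2^{24}\eta^{1/4}.
$$
Thus $\E\,d_k\le64\eta^{1/16}$.

Now choose $k'$ uniformly in $A(\tau_kx,k)$. By (\ref{wd}), the expected value of $H(c(x),c(\tau_{k'}\tau_kx))$ is at most $32\eta^{1/16}n$. For uniform $(p,k)$, the mean of $1/|A(p,k)|$ is at most $M/n$. Hence the event $k'=k$ has probability at most $M/(\theta n)$. On this event we use the bound $\varphi(x)\le n$, and we get
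$$
\E\varphi(x)\le32\eta^{1/16}n+M/\theta.
$$
Finally, let $1/\eta=\lfloor\sqrt{\log\log n}\rfloor$. Then $\eta\le2(\log\log n)^{-1/2}$ and $2^{1/\eta^2}\le(\log n)^{\log2}$. As $\log2<1$, it follows from (\ref{stable}) that $M/\theta\le n^{o(1)}$, uniformly in $c$. \hfill$\square$\\

A cube tiling may have many classes in each coordinate. We pass to a selector by merging them at random.

\begin{twr}\label{main}
There is an absolute constant $C$ with the following property. If $n\ge16$, $T$ determines a cube tiling of $\er^n$ and $u\in\er^n$, then
$$
2^{-n}\sum_{t\in T(u)}\delta(t)\le C\,n(\log\log n)^{-1/32}.
$$
\end{twr}

\noindent
{\bf Proof}.
For each $i$, let $h_i$ be a function from the finite set $\{\gamma_i(t)\colon t\in T(u)\}$ to $\{-1,1\}$, and put $h=(h_1,\ldots,h_n)$. We identify $\zet/2\zet$ with $\{0,1\}$. By Lemma \ref{code}, for every $x\in X$ there is exactly one $t=t(h,x)\in T(u)$ such that
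\begin{equation}\label{pick}
a_i(t)=x\bigl(i,h_i(\gamma_i(t))\bigr)\quad\text{for all }i\in[n].
\end{equation}
Define $c^h\colon X\to\{-1,1\}^n$ by $c^h_i(x)=h_i(\gamma_i(t(h,x)))$. Changing $x$ at $(i,-c^h_i(x))$ does not affect (\ref{pick}), so $c^h$ is a selector. Let $\varphi^h$ be the function associated with it in Theorem \ref{sel}.

We choose $x$ and all the values of the functions $h_i$ independently and uniformly. For fixed $h$ and $t$, the conditions (\ref{pick}) hold with probability $2^{-n}$. Hence $t(h,x)$ is uniform on $T(u)$.

Fix $z=e_{k,\varepsilon}+e_{k',\varepsilon'}$ with $k\ne k'$. Put $t=t(h,x)$, $s=t(h,x+z)$ and
$$
J=\{i\in[n]\setminus\{k,k'\}\colon\gamma_i(s)\ne\gamma_i(t)\}.
$$
By (\ref{pick}), $s_i=t_i$ for all $i\notin J\cup\{k,k'\}$. For $i\in J$ the difference $s_i-t_i$ is not an integer. Consequently,
\begin{equation}\label{dJ}
\delta(t)\le|J|+2\quad\text{whenever }s\ne t.
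\end{equation}

Let us condition on the values of $s$ and $t$. The conditioning event is an intersection of $n$ events, the $i$-th of which depends only on $h_i$, $x(i,-1)$ and $x(i,1)$. So these $n$ triples remain independent. Let $i\in J$. Given $h_i$, the $i$-th event has probability $1/4$ if $h_i$ separates $\gamma_i(s)$ from $\gamma_i(t)$, and at most $1/2$ if it does not. The two cases are equally likely before conditioning. After conditioning, therefore, $c^h_i(x)\ne c^h_i(x+z)$ with probability at least $1/3$, independently for $i\in J$. By Hoeffding's inequality \cite{Ho}, the conditional probability that $H(c^h(x),c^h(x+z))<|J|/4$ is at most $e^{-|J|/72}$. It follows that, outside an event of probability at most $4n^2e^{-\sqrt n/72}$, the inequality
\begin{equation}\label{JH}
|J|\le4H\bigl(c^h(x),c^h(x+z)\bigr)+\sqrt n
\end{equation}
holds for all $z$ of the above form simultaneously.

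Now take $k\ne k'$ at which the minimum defining $\varphi^h(x)$ is attained, and let $x+z=\tau_{k'}\tau_kx$. The functions $x$ and $x+z$ differ at $(k,c^h_k(x))$. So $t$ does not satisfy (\ref{pick}) for $x+z$, and $s\ne t$. By (\ref{dJ}) and (\ref{JH}), we have $\delta(t)\le4\varphi^h(x)+\sqrt n+2$ outside the exceptional event. On that event, $\delta(t)\le n$. Taking expectations and applying Theorem \ref{sel} for each $h$, we get
$$
2^{-n}\sum_{t\in T(u)}\delta(t)\le4C_0\,n(\log\log n)^{-1/32}+\sqrt n+2+4n^3e^{-\sqrt n/72},
$$
which proves the theorem. \hfill$\square$

\begin{twr}\label{cor}
Let $T$ determine a cube tiling of $\er^n$, where $n\ge16$. Put $\omega=(\log\log n)^{-1/64}$, and let $C$ be the constant of Theorem \ref{main}.
\begin{itemize}
\item[(1)] In each set $T(u)$, all but at most $C\omega2^n$ vectors $t$ satisfy $\delta(t)\le\omega n$.
\item[(2)] Some two distinct elements of $T$ are at Euclidean distance less than $2\omega\sqrt{Cn}$.
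\item[(3)] If $T+2\zet^n=T$, then for some $l\ge n-C\omega^2n$ the tiling contains an $l$-column. It also contains two cubes whose closures meet in a box of dimension at least $n-2$ with at least $l$ sides of length $1$.
\end{itemize}
\end{twr}

\noindent
{\bf Proof}.
Statement (1) follows from Theorem \ref{main} by Markov's inequality. Theorem \ref{main} also gives distinct $s,t\in T(u)$ such that $H(s,t)\le C\omega^2n$ and $|s_i-t_i|=1$ for at most two indices $i$. As $|s_i-t_i|<2$ for all $i$, this proves (2).

Suppose that $T+2\zet^n=T$, and put $l=n-H(s,t)$. In each coordinate with $1<|s_i-t_i|<2$ we change $s_i$ by $\pm2$ so that $0<|s_i-t_i|<1$. The closures of the resulting two cubes meet in a box whose sides have lengths $1-|s_i-t_i|$. At most two of these lengths vanish, and $l$ of them equal $1$. By Theorem \ref{keller}, $|s_i-t_i|=1$ for some $i$. If $e_i$ is the $i$-th vector of the standard basis of $\er^n$, then the set $\{s,t\}+2\zet e_i$ determines an $l$-column. \hfill$\square$\\

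By a theorem of Lagarias, Reeds and Wang \cite{LRW} and of Iosevich and Pedersen \cite{IP}, the exponentials with frequencies in a set $T\subset\er^n$ form an orthogonal basis of $L^2([0,1)^n)$ if and only if $T$ determines a cube tiling. Hence Theorem \ref{cor}(2) also says that every such basis has two frequencies at distance $o(\sqrt n)$.

It remains to show that the words `at most two' in the definition of $\delta$ cannot be replaced by `at most one'. We use Mackey's tiling and a substitution of blocks for coordinates, in the spirit of \cite{LS1}.

\begin{twr}\label{sharp}
For every $n\ge8$ there is a set $T=T+2\zet^n$ which determines a cube tiling of $\er^n$ and has the following property. If $s,t\in T$, $|s_i-t_i|<2$ for all $i$, and $|s_i-t_i|=1$ for exactly one $i$, then $H(s,t)>n/8$.
\end{twr}

\noindent
{\bf Proof}.
Mackey \cite{Ma} constructed a set $W\subset\{0,\frac12,1,\frac32\}^8$ of $256$ vectors, any two of which differ in at least two coordinates and differ by exactly $1$ in at least one. Write each element of $W$ as $\gamma+a$, where $\gamma\in\{0,\frac12\}^8$ and $a\in\{0,1\}^8$. Divide $[n]$ into blocks $B_1,\ldots,B_8$, each with at least $\lfloor n/8\rfloor$ elements. Let $T$ consist of all vectors $t$ for which there are $\gamma+a\in W$ and $y\in\zet^n$ such that, for every $j\in[8]$,
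$$
t_i=\gamma_j+y_i\quad(i\in B_j),\qquad\sum_{i\in B_j}y_i\equiv a_j\pmod2.
$$
Two distinct vectors arising from the same element of $W$ differ by an integer vector. If two vectors arise from different elements $\gamma+a$ and $\gamma'+a'$, then $\gamma_j=\gamma'_j$ and $a_j\ne a'_j$ for some $j$, so they differ by an odd integer in some coordinate from $B_j$. In both cases the cubes are disjoint. The set $T$ is $2\zet^n$-periodic and has $256\cdot2^{n-8}=2^n$ elements modulo $2\zet^n$. The uncovered part of $\er^n$ therefore has measure zero. Being a union of half-open cubes of side $\frac12$, it is empty.

Let $s$ and $t$ be as in the statement, arising from $\gamma+a$ and $\gamma'+a'$. If $\gamma=\gamma'$, then $s-t$ is, up to sign, a vector of the standard basis. Then $a$ and $a'$ differ in exactly one coordinate, which is impossible in $W$. Hence $\gamma_j\ne\gamma'_j$ for some $j$, and $s_i-t_i\notin\zet$ for all $i\in B_j$. Together with the coordinate in which $|s_i-t_i|=1$, this gives $H(s,t)\ge\lfloor n/8\rfloor+1$. \hfill$\square$

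\end{document}
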